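# A Short Proof for Single-Pass Estimation of the Clustering Coefficient Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

Binned degree-wise clustering coefficients describe how the triangles of a graph are spread over its degree scales. Boldrin and Seshadhri recently showed that they can be estimated in one pass over an edge stream, with provable bounds on error and space.

We give a short proof of their theorem, in which the Chernoff bound is the only concentration inequality. We keep two independent edge samples and count a triangle only when each sample supplies one designated edge. The estimator then arises from at most three rounds of sampling disjoint groups, and one elementary lemma controls every round. The space bounds are unchanged, and the additive error for low degrees disappears.

## 1 Introduction

The local clustering coefficient of a node is the probability that two of its neighbors, chosen at random, are adjacent. Averaging it over nodes of similar degree gives a widely used profile of a network. This profile is hard to obtain from a stream in small space, because the bin of a node is known only after its edges have gone by.

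Boldrin and Seshadhri [1] gave the first one-pass algorithm with guarantees for this task. They analyze a two-pass algorithm whose four edge samples depend on the sampled nodes, and then couple it with a one-pass version. Besides the Chernoff bound, their proof uses Hoeffding's inequality under negative association, Bernstein's inequality, and Janson's inequality for dependency graphs. For low degrees the dependency graph is itself random, and its chromatic number needs a separate estimate. Can these dependencies be avoided altogether?

*Problem definition.* The edges of a simple graph arrive once each, in an arbitrary order fixed in advance. After one pass, we must estimate the node-averaged and wedge-averaged clustering coefficients of every interval in a given family of degree intervals.

### 1.1 Our contributions

- We prove the main theorem of [1], its one-pass space bound together with the head and tail guarantees (Theorem 4.3 below). The proof consists of repeated applications of one consequence of the Chernoff bound, Lemma A.2.
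- Two choices make this possible. First, the two stored edges of a triangle come from *independent* samples. Second, we analyze the edge samples *before* the uniform node sample, so the head estimator needs just one more round than the tail estimator. No dependency graph, variance computation, degree correction or two-pass algorithm is needed.
- In the same space, the low-degree estimates have purely multiplicative error.
- As a supplement, we deduce the head and tail theorems for the original estimators of [1] (Appendix C). The main proof does not use this.

## 2 Preliminaries

We follow the notation of [1]. The graph has $n$ nodes and $m$ edges. A node $v$ has degree $d_v$ and lies in $t_v$ triangles. For an interval $I$, put $V_I=\{v: d_v\in I,\ d_v\ge2\}$ and

$$C(I)=|V_I|,\qquad T(I)=\sum_{v\in V_I}t_v,\qquad \Delta_V(I)=\max_{v\in V_I}t_v .$$

Let $\Delta_E(I)$ be the largest number of triangles that meet $V_I$ and have an edge in common.

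**Definition 2.1 (Binned clustering coefficients).** For a weight function $w$, let

$$N(I)=\sum_{v\in V_I}w(d_v)\,t_v,\qquad Q(I)=\sum_{v\in V_I}w(d_v)\binom{d_v}{2},\qquad R(I)=\frac{N(I)}{Q(I)} .$$

The choice $w(d)=1/\binom d2$ gives the node average $R=\mathrm{NDCC}$. The choice $w(d)=1$ gives the wedge average $R=\mathrm{WDCC}$.

Every statement below holds for both choices. In [1], the pair $(N,Q)$ is written $(S_{LCC},C)$ in the first case and $(T,W)$ in the second.

As in [1], a *degree interval* is $D=[L,U)$ with $1<L<U\le\kappa L$ for a constant $\kappa$, and a family contains $O(n^2)$ such intervals. Given $\varepsilon$, set

$$D^-=[(1+\varepsilon)L,(1-\varepsilon)U],\qquad D^+=[(1-\varepsilon)L,(1+\varepsilon)U].$$

Whenever a bound divides by $T(D)$ or $T(D^-)$, that quantity is assumed positive.

"With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$. Let $\lambda=K\ln n$, where the constant $K$ is large enough in terms of $c$ and $\kappa$. For a probability $p$, we write

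$$p\gtrsim x\quad\text{for}\quad p\ge\min\{1,\lambda x\}.$$

Constant factors in $x$ are absorbed by enlarging $K$. The notation $\widetilde O$ hides polylogarithmic factors in $n$.

## 3 Related Work

Kutzkov and Pagh [9] studied one-pass estimation of local clustering coefficients at high-degree nodes. The theorem for binned coefficients is due to Boldrin and Seshadhri [1], as are the ratio estimators and the formulation through $D^-$ and $D^+$. We know of no other proof of it.

Our degree counters, like those in [1], come from Simpson, Seshadhri and McGregor [12], although we omit their correction term. The counter for high degrees is the sample-and-hold scheme of [6, 4].

Counting a triangle when its last edge closes a stored wedge is standard, and Lim and Kang [10] use it for local counts. Jayaram and Kallaugher [8] combine it with node sampling to estimate the global count, using a variance bound and a median of means. High-probability bounds for a single edge sample have relied on polynomial concentration [13, 5], on the Hajnal–Szemerédi theorem [11], or, in [1], on Janson's inequality [7].

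Replacing a quadratic form by a bilinear form in independent copies is the classical idea of *decoupling* [2]. Recovering the quadratic form as a conditional expectation, as we do in Appendix C, is also a standard decoupling device. Our contribution is to build decoupling into the algorithm and to order the rounds so that each is a sum of independent terms.

## 4 One-Pass Algorithm

The algorithm keeps two degree maps $S_h,S_t$ and two edge samples $A,B$. As in [1], $\mathrm{hash}$ gives the nodes independent uniform values in $[0,1)$. All other coins are independent as well. A counter occupies no space and reads as zero until it is first incremented.

> **Algorithm 1** (parameters $p_h,p_t,p_A,p_B$). For each arriving edge $\{u,v\}$, with $u<v$:
>
> 1. For each $y\in\{u,v\}$: if $\mathrm{hash}(y)<p_h$, increment $S_h[y]$.
> 2. For each $y\in\{u,v\}$: if $S_t[y]>0$, increment $S_t[y]$. Otherwise, increment it with probability $p_t$.
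> 3. For each node $x$ with $\{u,x\}\in A$ and $\{v,x\}\in B$: increment $\mathrm{cnt}[u]$, $\mathrm{cnt}[v]$ and $\mathrm{cnt}[x]$.
> 4. Add $\{u,v\}$ to $A$ with probability $p_A$. Independently, add it to $B$ with probability $p_B$.

*Estimates.* Put $\hat t_v=\mathrm{cnt}[v]/(p_Ap_B)$. The *head* estimator uses the degrees $\hat d_v=S_h[v]$, and the *tail* estimator uses $\hat d_v=S_t[v]$. Both form the bin $\widehat V=\{v:\hat d_v\in D\}$ and return

$$\widehat R(D)=\frac{\sum_{v\in\widehat V}w(\hat d_v)\,\hat t_v}{\sum_{v\in\widehat V}w(\hat d_v)\binom{\hat d_v}{2}},\tag{1}$$

or zero if $\widehat V$ is empty.

### 4.1 Analysis

We state the guarantees here and prove them in Appendix B.

*Head Estimator.* A node selected by the hash function has its degree counted exactly, so the only error is sampling error.

**Theorem 4.1 (Head Estimator).** *Let $D$ be a degree interval and $\varepsilon\in(0,1]$. If*

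$$p_Ap_B\gtrsim\frac{\Delta_E(D)}{\varepsilon^2\,T(D)}\qquad\text{and}\qquad p_h\gtrsim\frac{\Delta_V(D)}{\varepsilon^2\,p_Ap_B\,T(D)},$$

*then w.h.p. the head estimator satisfies*

$$|\widehat R(D)-R(D)|\le\varepsilon R(D).\tag{2}$$

*Tail Estimator.* Here all high-degree nodes are tracked w.h.p., but a node near the boundary of $D$ may land on the wrong side.

**Theorem 4.2 (Tail Estimator).** *Let $D=[L,U)$ be a degree interval and $\varepsilon\in(0,1/2)$. If*

$$p_Ap_B\gtrsim\frac{\Delta_E(D^+)}{\varepsilon^2\,T(D^-)}\qquad\text{and}\qquad p_t\gtrsim\frac1{\varepsilon L},$$

*then w.h.p. the tail estimator satisfies*

$$(1-\varepsilon)\frac{N(D^-)}{Q(D^+)}\le\widehat R(D)\le(1+\varepsilon)\frac{N(D^+)}{Q(D^-)}.\tag{3}$$

*Space.* Choosing the four probabilities gives the main theorem.

**Theorem 4.3.** *Let $\mathcal D$ be a family of degree intervals, and let $\varepsilon\in(0,1/2)$ and $\eta,\tau>0$. There is a one-pass algorithm whose estimates of NDCC and WDCC, w.h.p. and simultaneously for all $D=[L,U)\in\mathcal D$, satisfy (2) when $U\le\tau$ and (3) when $U>\tau$. In expectation, it stores*

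$$\widetilde O\!\left(\frac n{\eta^2}\max_{D:\,U\le\tau}\left(\frac1{C(D)}+\frac{\Delta_V(D)}{T(D)}\right)+\frac m{\varepsilon\tau}\right)\ \text{nodes and}$$

$$\widetilde O\!\left(\frac m\varepsilon\left(\eta+\max_{D}\sqrt{\frac{\Delta_E(D^+)}{T(D^-)}}\right)\right)\ \text{edges},$$

*with $O(1)$ words for each.*

This is the space theorem of [1, Section 5], except that [1] allows error $\varepsilon R(D)+\eta$ in (2). As there, the sampling probabilities are set using the maxima in the statement. We take the threshold $\tau$ as the free parameter and derive $p_t$ from it.

## 5 Conclusion

With two independent edge samples, the one-pass theorem of Boldrin and Seshadhri follows from the Chernoff bound, applied one round at a time. Like theirs, our analysis concerns fixed sampling probabilities. A natural next step is a similarly short analysis of the reservoir sampling used in their implementation.

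## References

1. C. Boldrin and C. Seshadhri. Single-pass estimation of the clustering coefficient distribution in graph streams. arXiv:2609.23489, 2026.
2. V. H. de la Peña and E. Giné. *Decoupling: From Dependence to Independence*. Springer, 1999.
3. D. Dubhashi and A. Panconesi. *Concentration of Measure for the Analysis of Randomized Algorithms*. Cambridge University Press, 2009.
4. C. Estan and G. Varghese. New directions in traffic measurement and accounting. SIGCOMM, 2002.
5. A. Etgar, A. Gilbert, Q. C. Liu and A. McGregor. Scalable triangle counting: the threshold algorithm. arXiv:2609.15848, 2026.
6. P. B. Gibbons and Y. Matias. New sampling-based summary statistics for improving approximate query answers. SIGMOD, 1998.
7. S. Janson. Large deviations for sums of partly dependent random variables. *Random Structures & Algorithms* 24(3), 2004.
8. R. Jayaram and J. Kallaugher. An optimal algorithm for triangle counting in the stream. arXiv:2105.01785, 2021.
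9. K. Kutzkov and R. Pagh. On the streaming complexity of computing local clustering coefficients. WSDM, 2013.
10. Y. Lim and U Kang. MASCOT: memory-efficient and accurate sampling for counting local triangles in graph streams. KDD, 2015.
11. R. Pagh and C. E. Tsourakakis. Colorful triangle counting and a MapReduce implementation. *Information Processing Letters* 112(7), 2012.
12. O. Simpson, C. Seshadhri and A. McGregor. Catching the head, tail, and everything in between: a streaming algorithm for the degree distribution. arXiv:1506.02574, 2015.
13. C. E. Tsourakakis, M. N. Kolountzakis and G. L. Miller. Triangle sparsifiers. *Journal of Graph Algorithms and Applications* 15(6), 2011.

## A Tools

**Lemma A.1 (Chernoff bound [3, Theorem 1.1]).** *If $Y$ is a sum of independent $[0,1]$-valued random variables, $\mu=\mathbb EY$ and $0<\delta<1$, then $\Pr[|Y-\mu|>\delta\mu]\le2e^{-\delta^2\mu/3}$.*

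Call positive weights *balanced* if any two are within a factor $\rho=18\kappa^2$. For $d\ge2$ we have $d^2/4\le\binom d2\le d^2/2$. Hence each of the weightings $w(d_v)$ and $w(d_v)\binom{d_v}2$ is balanced on $V_D$, and also on $V_{D^+}$ when $\varepsilon<1/2$.

**Lemma A.2 (Sampling groups).** *Let $X$ be a nonempty finite set with balanced weights, partitioned into groups of size at most $s$. Keep each group independently with probability $p$, and let $X'$ be the union of the kept groups. If $0<\delta\le1/2$ and $p\gtrsim s/(\delta^2|X|)$, then w.h.p.*

$$\mathrm{wt}(X')\in(1\pm\delta)\,p\,\mathrm{wt}(X)\qquad\text{and}\qquad|X'|\ge p|X|/2,$$

*where $\mathrm{wt}$ denotes total weight.*

*Proof.* The case $p=1$ is trivial. Otherwise, scale the weights so that the largest is $1/s$. Each group then contributes an independent $[0,1]$-valued term to $\mathrm{wt}(X')$. The mean is $p\,\mathrm{wt}(X)\ge p|X|/(\rho s)\ge\lambda/(\rho\delta^2)$, so by Lemma A.1 the first claim fails with probability at most $2n^{-K/(3\rho)}$. The second claim follows from the first, applied with equal weights. ∎

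## B Proofs

Throughout, $\delta=\varepsilon/20$. Since $e^{5\delta}\le1+\varepsilon/2$ and $1-5\delta\ge1-\varepsilon/2$, we have

$$(1\pm\delta)^3(1\pm2\delta)\subseteq1\pm\varepsilon/2 .\tag{4}$$

A *corner* is a pair $(v,\triangle)$ consisting of a triangle $\triangle$ and one of its nodes $v$. Suppose the last edge of $\triangle$ to arrive is $\{y,z\}$, with $y<z$, and its third node is $x$. We call $\{y,x\}$ the *$A$-edge* and $\{z,x\}$ the *$B$-edge* of each corner of $\triangle$. These labels depend only on the stream. A corner *survives* if its $A$-edge is in $A$ and its $B$-edge is in $B$. By Step 3, $\mathrm{cnt}[v]$ is exactly the number of surviving corners at $v$.

**Lemma B.1 (The two edge rounds).** *Fix a set $Z$ of nodes with balanced weights $w_v$, and let $T_Z=\sum_{v\in Z}t_v>0$. Suppose that every edge lies in at most $\Delta$ triangles meeting $Z$. If $p_Ap_B\gtrsim\Delta/(\delta^2T_Z)$, then w.h.p. at least $p_Ap_BT_Z/4$ corners at nodes of $Z$ survive, and*

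$$\sum_{v\in Z}w_v\hat t_v\in(1\pm\delta)^2\sum_{v\in Z}w_vt_v .$$

*Proof.* Let $X_0$ be the set of the $T_Z$ corners at nodes of $Z$, and give $(v,\triangle)$ the weight $w_v$.

*Round 1.* Group $X_0$ by $A$-edge, and let $X_1$ be the union of the groups whose edge is in $A$. The groups have size at most $3\Delta$ and are kept independently with probability $p_A\ge p_Ap_B$. By Lemma A.2, w.h.p. $\mathrm{wt}(X_1)\in(1\pm\delta)p_A\mathrm{wt}(X_0)$ and $|X_1|\ge p_AT_Z/2$.

*Round 2.* Fix such an $A$. Regroup $X_1$ by $B$-edge, and let $X_2$ be the union of the groups whose edge is in $B$. The groups again have size at most $3\Delta$. As $B$ is independent of $A$, they are kept independently with probability $p_B\gtrsim\Delta/(\delta^2p_AT_Z)$. By Lemma A.2, w.h.p. $\mathrm{wt}(X_2)\in(1\pm\delta)p_B\mathrm{wt}(X_1)$ and $|X_2|\ge p_Ap_BT_Z/4$.

Finally, $X_2$ is the set of surviving corners at nodes of $Z$. So $\mathrm{wt}(X_2)=p_Ap_B\sum_{v\in Z}w_v\hat t_v$, while $\mathrm{wt}(X_0)=\sum_{v\in Z}w_vt_v$. ∎

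**Proof of Theorem 4.1.** The bin $\widehat V$ contains each node of $V_D$ independently with probability $p_h$, and no other nodes. On it, $\hat d_v=d_v$.

Apply Lemma B.1 with $Z=V_D$, $w_v=w(d_v)$ and $\Delta=\Delta_E(D)$, and fix samples $A,B$ for which its conclusion holds.

*Round 3.* At least $p_Ap_BT(D)/4$ corners at nodes of $V_D$ survive, and their total weight lies in $(1\pm\delta)^2p_Ap_BN(D)$. Regroup them by node. The groups have size at most $\Delta_V(D)$, and the hash function keeps them independently with probability $p_h$. The hypothesis on $p_h$ is the one that Lemma A.2 requires. So w.h.p. the numerator of (1) lies in $(1\pm\delta)^3p_hN(D)$.

For the denominator, apply Lemma A.2 to $V_D$ with singleton groups and weights $w(d_v)\binom{d_v}2$. This is allowed because $1/|V_D|\le\Delta_V(D)/T(D)$. W.h.p. the denominator lies in $(1\pm\delta)p_hQ(D)$. Dividing and using (4) gives $\widehat R(D)\in(1\pm\varepsilon/2)R(D)$. ∎

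**Proof of Theorem 4.2.** The counter $S_t[v]$ misses only the edges that precede the first successful coin of $v$. It therefore misses more than $\delta L$ edges with probability at most $(1-p_t)^{\delta L}\le n^{-K/20}$. So w.h.p.

$$|\hat d_v-d_v|\le\delta L\quad\text{for all }v.\tag{5}$$

Fix degree counters satisfying (5). They are independent of $A$ and $B$.

Each $v\in\widehat V$ has $L\le\hat d_v\le2(\hat d_v-1)$, because $\hat d_v$ is an integer and $L>1$. Hence (5) gives

$$\binom{d_v}2\in(1\pm\delta)(1\pm2\delta)\binom{\hat d_v}2\quad\text{for }v\in\widehat V,\qquad\text{and}\qquad V_{D^-}\subseteq\widehat V\subseteq V_{D^+}.$$

For either choice of $w$, these binomial coefficients affect only one of the two sums in (1). Replacing $\hat d_v$ by $d_v$ in the summands thus costs a single factor $(1\pm\delta)(1\pm2\delta)$.

By the inclusions, Lemma B.1 applies with $Z=\widehat V$, $w_v=w(d_v)$, $\Delta=\Delta_E(D^+)$ and $T_Z\ge T(D^-)$. So replacing $\hat t_v$ by $t_v$ costs, w.h.p., a further factor $(1\pm\delta)^2$. By (4),

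$$\widehat R(D)\in(1\pm\varepsilon/2)\,\frac{\sum_{v\in\widehat V}w(d_v)\,t_v}{\sum_{v\in\widehat V}w(d_v)\binom{d_v}2}.$$

All summands are nonnegative. The inclusions therefore place the numerator in $[N(D^-),N(D^+)]$ and the denominator in $[Q(D^-),Q(D^+)]$. This proves (3). ∎

**Proof of Theorem 4.3.** If $\eta\ge\varepsilon$, the edge budget is at least $m$, so we store the graph and answer exactly. Assume $\eta<\varepsilon$, and let

$$\alpha=\max_{D:\,U\le\tau}\frac{\Delta_V(D)}{T(D)},\qquad\beta=\max_D\frac{\Delta_E(D^+)}{T(D^-)},$$

where an empty maximum is zero. Run Algorithm 1 with the following probabilities, each capped at $1$:

$$p_A=p_B=\frac{\eta+\sqrt{\lambda\beta}}\varepsilon,\qquad p_h=\frac{\lambda\alpha}{\eta^2},\qquad p_t=\frac{\kappa\lambda}{\varepsilon\tau}.$$

Then $p_Ap_B\gtrsim\beta/\varepsilon^2$. Since $D^-\subseteq D\subseteq D^+$, this gives the first hypothesis of both Theorem 4.1 and Theorem 4.2.

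- If $U\le\tau$, use the head estimator. Its second hypothesis holds because $\varepsilon^2p_Ap_B\ge\eta^2$.
- If $U>\tau$, use the tail estimator. Its second hypothesis holds because $L>\tau/\kappa$.

A union bound over $\mathcal D$ and the two choices of $w$ proves the accuracy claim.

In expectation, the degree maps hold at most $np_h+2mp_t$ nodes, and the samples hold $2mp_A$ edges. These quantities are within the stated bounds. Step 3 increments counters only at endpoints of stored edges, so there are at most two triangle counters per stored edge. ∎

## C The Original Estimators

The proof of the main theorem is complete. We now show that its guarantees also pass to the estimators of [1].

Those estimators first draw the set $S$ of nodes tracked by $S_h$ or by $S_t$. Given $S$, each edge $e$ is stored independently with probability $q_e$. This is the main rate $q_M$ if $e$ meets $S$, and the auxiliary rate $q_A$ otherwise. Put $\xi_e=\mathbf 1[e\text{ is stored}]/q_e$. For $v\in S$, the triangle estimate is

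$$\tilde t_v=\sum_{\triangle\ni v}\xi_{e_1(\triangle)}\,\xi_{e_2(\triangle)},$$

where $e_1(\triangle),e_2(\triangle)$ are the two earliest edges of $\triangle$. The output $\widetilde R$ is (1) with $\tilde t_v$ in place of $\hat t_v$. This describes the two-pass algorithm of [1], and also the one-pass algorithm, which is analyzed there with $q_M=q_A$ in the tail.

In the tail, [1] also adds an integer between $0$ and $\lceil(1-p_t)/p_t\rceil$ to each nonzero degree counter. Under the hypothesis on $p_t$ this integer is at most $\delta L$. Since the raw counter never overcounts, (5) remains valid, and so does the proof of Theorem 4.2.

As the proofs in [1] do, we assume $q_A\le q_M$.

**Proposition C.1.** *Theorems 4.1 and 4.2 hold for $\widetilde R$, with $q_Mq_A$ in place of $p_Ap_B$.*

*Proof.* If $q_Mq_A=1$, this is the case $p_A=p_B=1$. Otherwise, the hypotheses give $1>q_Mq_A\ge\lambda/(\varepsilon^2n^3)$. Set $p_A=q_M/2$ and $p_B=q_A/2$. Then $\varepsilon\ge n^{-2}$ and $p_Ap_B\ge n^{-3}$.

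For each corner $(v,\triangle)$, relabel the two earliest edges of $\triangle$ so that the $A$-edge contains $v$. Define $\hat t_v$ and $\widehat R$ from the surviving corners as before. Appendix B used only that each corner has two fixed labeled edges in its triangle. So for any constant $k\ge11$, outside an event $\mathcal E$ of probability at most $n^{-2k}$,

$$(1-\varepsilon/2)\,r_-\le\widehat R\le(1+\varepsilon/2)\,r_+ .$$

Here $r_\pm=R(D)$ for the head and $r_\pm=N(D^\pm)/Q(D^\mp)$ for the tail. In both cases $r_\pm\ge n^{-3}$, and always $0\le\widehat R\le\max_v\hat t_v\le n^5$.

We couple the two estimators as follows. Store $e$ whenever $e\in B$, or $e\in A$ and $e$ meets $S$. Given $S$, this has probability at most $q_e$. Use an independent extra coin for each edge to raise its storage probability to exactly $q_e$.

Let $\mathcal F$ record the degree maps and the set of stored edges. Given $\mathcal F$, the coins of distinct edges remain independent. Moreover, $\Pr[e\in B\mid\mathcal F]=p_B\xi_e$ for every $e$, and $\Pr[e\in A\mid\mathcal F]=p_A\xi_e$ whenever $e$ meets $S$. Hence $\tilde t_v=\mathbb E[\hat t_v\mid\mathcal F]$ for $v\in S$, and so $\widetilde R=\mathbb E[\widehat R\mid\mathcal F]$.

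By Markov's inequality, $\Pr[\mathcal E\mid\mathcal F]\le n^{-k}$ with probability at least $1-n^{-k}$. In that case

$$(1-n^{-k})(1-\varepsilon/2)\,r_-\le\widetilde R\le(1+\varepsilon/2)\,r_++n^{5-k}.$$

Since $k\ge11$, this gives $(1-\varepsilon)r_-\le\widetilde R\le(1+\varepsilon)r_+$. ∎

For the tail, this is the Tail Estimator theorem of [1]. The Head Estimator theorem of [1] asserts error at most $\varepsilon R(D)+\eta$ under the hypotheses

$$p_h\gtrsim\frac1{\eta^2}\left(\frac1{C(D)}+\frac{\Delta_V(D)}{T(D)}\right),\qquad q_Mq_A\gtrsim\frac1{\varepsilon^2}\left(\eta^2+\frac{\Delta_E(D)}{T(D)}\right).$$

If $\eta\le\varepsilon$, then $\varepsilon^2q_Mq_A\ge\eta^2$, and Proposition C.1 gives error at most $\varepsilon R(D)$. If $\varepsilon<\eta\le1$, then $q_Mq_A=1$, and the proposition with $\eta$ in place of $\varepsilon$ gives error at most $\eta R(D)\le\eta$. If $\eta>1$, the triangle counts are again exact, so both $\widetilde R$ and $R(D)$ lie in $[0,1]$ and the claim is immediate.
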